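\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathrm{E}}\newcommand{\F}{\mathrm{F}}\newcommand{\G}{\mathrm{G}}
\newcommand{\M}{\mathrm{M}}\newcommand{\Q}{\mathrm{Q}}
\newcommand{\GF}{\mathrm{GF}}\newcommand{\GL}{\mathrm{GL}}\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PSL}{\mathrm{PSL}}\newcommand{\PSp}{\mathrm{PSp}}\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\POm}{\mathrm{P}\Omega}
\newcommand{\Sym}{\mathrm{Sym}}\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Syl}{\mathrm{Syl}}\newcommand{\Out}{\mathrm{Out}}
\newcommand{\D}{\mathcal{D}}\newcommand{\U}{\mathcal{U}}
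\newcommand{\ov}{\overline}\newcommand{\wt}{\widetilde}

\begin{document}

\title{An identification theorem for $\POm_8^+(3)$, $\M(23)$ and $\F_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be a subgroup of odd prime order $p$ in a finite group $G$. Assume that $Q=F^*(C_G(Z))$ is extraspecial of order at least $p^9$ and that $Z$ is not weakly closed in a Sylow $p$-subgroup. We prove, without the classification of the finite simple groups, that $F^*(G)$ is $\POm_8^+(3)$, $\M(23)$ or $\F_2$ unless the Fitting subgroup of $C_G(Z)/Q$ is cyclic or quaternion of order $8$. Using the classification, we also treat the excluded cases.
\end{abstract}

\maketitle

\section{Introduction}

The Fischer group $\M(23)$ and the Baby Monster $\F_2$ have $3$-central elements whose centralizers have shape
$$3^{1+8}_+.2^{1+6}_-.3^{1+2}_+.\SL_2(3)\quad\text{and}\quad 3^{1+8}_+.2^{1+6}_-.\Omega_6^-(2)$$
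respectively. Parker and Stroth \cite{PS} showed that these centralizers determine the two groups, provided that the centre of the centralizer is not weakly closed in a Sylow $3$-subgroup. Their hypothesis prescribes three layers of the centralizer: the extraspecial $3$-group, the extraspecial $2$-group and the quotient above them.

This article shows that almost none of this information is needed. We prescribe neither the prime nor the order of the first layer, we only ask that the second layer is not very small, and we assume nothing about the third. Just one further simple group, $\POm_8^+(3)$, appears.

\begin{definition}\label{def}
Let $p$ be an odd prime. A subgroup $Z$ of order $p$ in a finite group $G$ has \emph{extraspecial type} and \emph{width} $n$ if $F^*(C_G(Z))$ is extraspecial of order $p^{1+2n}$. We then write $H=C_G(Z)$ and $Q=F^*(H)$, and we fix $S\in\Syl_p(H)$.
\end{definition}

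No condition is placed on the exponent of $Q$. Weak closure is taken with respect to $G$ unless we say otherwise. The main result is the following.

\begin{theorem}\label{Main1}
Let $Z\le G$ have extraspecial type and width $n\ge 4$, and assume that $Z$ is not weakly closed in $S$. If the Fitting subgroup of $H/Q$ is neither cyclic nor isomorphic to $\Q_8$, or if $H/Q$ has no components, then $p=3$, $n=4$ and
$$F^*(G)\cong\POm_8^+(3),\qquad G\cong\M(23)\qquad\text{or}\qquad G\cong\F_2.$$
\end{theorem}

Both exclusions are necessary for every $n\ge4$. For a long root subgroup $Z$, the Fitting subgroup of $H/Q$ is cyclic in $\PSL_{n+2}(p)$, and it is $\Q_8$ in the simple orthogonal groups of dimension $n+4$ over $\GF(3)$ other than $\POm_8^+(3)$.

In width $3$ the same arguments weaken the hypotheses of the identification theorems of Parker, Salarian and Stroth \cite{PSS}.

\begin{theorem}\label{Main2}
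Assume the hypotheses of Theorem~\ref{Main1}, but with $n=3$. Then $p=3$, and either $F^*(G)$ is isomorphic to $\M(22)$ or ${}^2\E_6(2)$, or $F(H/Q)\cong 2^2\times\Q_8$.
\end{theorem}

The last alternative occurs in $\Omega_7(3)$. The proofs of Theorems~\ref{Main1} and \ref{Main2} use the theorems of \cite{PS} and \cite{PSS}. They use neither the classification of the finite simple groups nor a $\mathcal K$-group hypothesis.

Ideally one would assume nothing about $H/Q$ and nothing about fusion. We can prove such a statement only with the classification, and Theorem~\ref{Main3} is the one result in this article which depends on it. Notice that Definition~\ref{def} passes to $G/O_{p'}(G)$.

\begin{theorem}\label{Main3}
Let $Z\le G$ have extraspecial type and width $n\ge3$. If $O_{p'}(G)=1$ and $Z$ is not normal in $G$, then one of the following holds.
\begin{enumerate}
\item $F^*(G)$ is elementary abelian of order $p^{n+1}$ and $\SL_{n+1}(p)\le G/F^*(G)\le\GL_{n+1}(p)$.
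\item $F^*(G)$ is a simple group of Lie type in characteristic $p$.
\item $p=3$ and $F^*(G)\cong\M(22)$, ${}^2\E_6(2)$, $\M(23)$, $\F_2$, $\M(24)'$ or $\F_1$.
\item $p=5$ and $G\cong\F_1$.
\end{enumerate}
\end{theorem}

Besides \cite{PS,PSS}, the closest earlier work is \cite{PS2,PPSS}. There $G$ is assumed from the outset to have a subgroup of Lie type whose normalizer contains a Sylow $p$-subgroup, and the proof in \cite{PPSS} that this normalizer is $G$ uses $\mathcal K$-group hypotheses. An identification of $\POm_8^+(3)$ from $2$-local data is in \cite{PS4}. Gautam \cite{Gautam} has recently determined, with computer assistance, the corefree fusion systems on the Sylow $3$-subgroups of the groups in Theorems~\ref{Main1} and \ref{Main2}. That work starts from the isomorphism type of $S$ and determines the fusion rather than the group. For $p=2$, groups with an extraspecial $F^*(C_G(Z))$ were studied by Aschbacher \cite{A2} and Timmesfeld \cite{Timm}. We take from them the division according to whether $Z$ is weakly closed in $Q$, and the use of the intersections $Q\cap Q^g$.

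Section~2 states the theorems that we quote and proves three preliminary lemmas. In Section~3 we show that $F(H/Q)$ is cyclic if $Z$ is weakly closed in $Q$. The main tool is a partial spread formed from the conjugates of $Q$. In Section~4 we determine $F(H/Q)$ in the opposite case. After this, one configuration of width at least $4$ is not covered by \cite{PS}. In Section~5 we take, in this configuration, an involution $\sigma$ which inverts $Q/Z$ and find a central product $K$ of four copies of $\SL_2(3)$ in $C_G(\sigma)$. In Section~6 a transfer argument shows that $K$ is normal in $C_G(\sigma)$, and Theorems~\ref{Main1} and \ref{Main2} follow. Section~7 contains the proof of Theorem~\ref{Main3}.

All groups are finite. Our notation for specific groups and for extensions agrees with \cite{PS}, and $\F_1$ is the Monster. We write $[a,b]=a^{-1}b^{-1}ab$, and $B^\#$ is the set of non-identity elements of a group $B$.

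\section{Preliminary results and notation}

From now on $Z=\langle z\rangle$ has extraspecial type and width $n\ge3$ in $G$. In Sections~3 to 6 we also assume that $Z$ is not weakly closed in $S$. Put
$$V=Q/Z,\qquad X=H/Q,\qquad F=F(X),\qquad \D=Z^G.$$
For $Y=Z^g\in\D$ set $Q_Y=Q^g$ and $V_Y=Q_Y/Y$. Since $C_H(Q)\le Q$, we have $Z=Z(Q)=Z(S)$, and so $S\in\Syl_p(G)$. The rule $[a,b]=z^{(a,b)}$ defines a non-degenerate symplectic form on $V$. The group $N_G(Z)/Q$ acts faithfully on $V$ by similitudes, and $X\le\Sp(V)$. As $O_p(X)=1$, the group $F$ has order prime to $p$.

We often use two facts from linear algebra. If $B\le\Sp(V)$, then $[V,B]=C_V(B)^\perp$. Also, a cyclic group has fixed spaces of the same dimension on a module and on its dual. For coprime action, Thompson's $A\times B$-Lemma, P.~Hall's theorem on groups of symplectic type and the transfer theorems of Burnside and Gr\"un we refer to \cite{Gor}. By the Hall--Higman Theorem \cite[Theorem 11.1.1]{Gor}, if a $p$-soluble group with no non-trivial normal $p$-subgroup acts faithfully in characteristic $p$, then its elements of order $p$ have minimal polynomial of degree at least $p-1$.

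\begin{theorem}[{\cite[Theorems 1.3 and 1.4]{PS}}]\label{PSthm}
Assume that $Z$ is not weakly closed in $S$, that $Q\cong3^{1+8}_+$ and that $F=F^*(X)\cong2^{1+6}_-$. If $X/F$ is isomorphic to the centralizer of a $3$-central element in $\PSp_4(3)$, then $G\cong\M(23)$. If $X/F\cong\PSp_4(3)$, then $G\cong\F_2$.
\end{theorem}

\begin{theorem}[{\cite[Theorems 1.3 and 1.4]{PSS}}]\label{PSSthm}
Assume that $Z$ is not weakly closed in $S$, that $|Q|=3^7$ and that $Z(F_0)\le O_2(X)\le F_0$, where $F_0=\Q_8\times\Q_8\times\Q_8\le\Sp_2(3)\wr\Sym(3)\le\Sp(V)$. If $|O_2(X)|=2^7$, then $F^*(G)\cong\M(22)$. If $O_2(X)=F_0$, then $F^*(G)\cong{}^2\E_6(2)$.
\end{theorem}

Next come special cases of the Smith--Tyrer Theorem and of Aschbacher's Classical Involution Theorem.

\begin{theorem}[\cite{ST}]\label{STthm}
Let $L$ be a group with an elementary abelian Sylow $3$-subgroup $P$ of order $9$. If $N_L(P)=P\langle t\rangle$ for an involution $t$ which inverts $P$, then $L$ is $3$-soluble.
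\end{theorem}

\begin{theorem}[{\cite[Corollary III]{A1}}]\label{CIT}
Let $L$ be a group with $F^*(L)$ simple and let $t\in L$ be an involution with $O_{2'}(C_L(t))=1$. If $t$ lies in a subnormal subgroup of $C_L(t)$ isomorphic to $\SL_2(3)$, then $F^*(L)$ is a group of Lie type in odd characteristic or the Mathieu group $\M_{11}$.
\end{theorem}

The following lemma is a form of the transfer theorems of Hall--Wielandt and of Yoshida \cite{Yoshida} for weakly closed subgroups.

\begin{lemma}\label{transfer}
Let $r$ be a prime, $E$ an elementary abelian $r$-subgroup of a group $L$ and $N=N_L(E)$. Assume that, for every $g\in L\setminus N$,
\begin{enumerate}
\item $E^g\not\le N$; and
\item if $|E^g:E^g\cap N|=2$, then $E^g\cap N\le E$.
\end{enumerate}
Then every homomorphism $\lambda:N\to\mathbb Z/r\mathbb Z$ which vanishes on $E$ extends to $L$.
\end{lemma}

\begin{proof}
We show that the transfer of $\lambda$ to $L$ restricts to $\lambda$. Let $g\in L\setminus N$, $D=N\cap N^g$ and $\mu=\lambda^g|_D$. By the Mackey formula and the transitivity of transfer, it suffices to show that the transfer $\widehat\mu$ of $\mu$ to $DE$ is zero. Put $E_1=E\cap D$. The hypothesis for $g^{-1}$ shows that $E_1<E$, and that $\mu(E_1)=0$ if $|E:E_1|=2$.

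For $x\in E$ we have $\widehat\mu(x)=\mu(x^{|E:E_1|})=0$. Let $d\in D$. Choose $x_j\in E$ to represent the orbits of $\langle d\rangle$ on $E/E_1$, let $l_j$ be the orbit lengths and put $s=\prod_j\prod_{0\le k<l_j}x_j^{d^k}$. Then $[s,d]\in E_1$ and
$$\widehat\mu(d)=\sum_j\mu(x_jd^{l_j}x_j^{-1})=|E:E_1|\,\mu(d)+\mu([s,d])=\mu([s,d]).$$
This is zero if $|E:E_1|=2$. Otherwise $s\in E_1\le D$, because $sE_1$ is the product of all the elements of $E/E_1$, and again $\mu([s,d])=0$.
\end{proof}

\begin{lemma}\label{over}
If $L\le\PSp_4(3)$ contains two elementary abelian subgroups of order $27$, then $L$ is $\PSp_4(3)$ or the centralizer of a $3$-central element.
\end{lemma}

\begin{proof}
A Sylow $3$-subgroup has just one elementary abelian subgroup of order $27$, so these subgroups are the unipotent radicals of the stabilizers of the totally isotropic lines. The radicals belonging to two disjoint lines are opposite and generate $\PSp_4(3)$. Those belonging to two lines through a point generate the stabilizer $3^{1+2}_+{:}\SL_2(3)$ of that point. This is a maximal subgroup and is the centralizer of a transvection.
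\end{proof}

\begin{lemma}\label{simple}
Assume that $O_{p'}(G)=1$ and that $Z$ is not normal in $G$. Then $Z\le F^*(G)$. Either $F^*(G)$ is a non-abelian simple group, or $F^*(G)\le Q$ and Theorem~\ref{Main3}(i) holds.
\end{lemma}

\begin{proof}
Every non-trivial normal subgroup of $S$ contains $Z$. Suppose that $O_p(G)\neq1$. Then $Z\le Z(O_p(G))$, so $O_p(G)\le Q_Y$ for all $Y\in\D$. Taking $Y\ne Z$ gives $\Phi(O_p(G))\le Z\cap Y=1$. Set $\Omega=\langle\D\rangle\le O_p(G)$. The subgroup $C_G(\Omega)$ is normal in both $G$ and $H$, and so $F^*(C_G(\Omega))=C_Q(\Omega)\le O_p(G)$. Thus $C_Q(\Omega)$ is abelian, which forces $\Omega=C_Q(\Omega)$ and $|\Omega|=p^{n+1}$. Hence $C_G(\Omega)=\Omega=F^*(G)$. Each $Q_Y$ induces on $\Omega$ all the transvections with centre $Y$, and these transvections generate $\SL(\Omega)$.

If $O_p(G)=1$, then $F^*(G)=L_1\times\dots\times L_k$ with each $L_j$ non-abelian simple of order divisible by $p$. The group $S$ is transitive on the factors, so $k$ is odd, and $z=z_1\cdots z_k$ with $z_j\in L_j^\#$. As $H$ permutes the $z_j$, they lie in $Q$ and $[z_j,Q]\le Z$. If $k\ge3$, then $z_j^{-1}z_l\notin Z$ for $j\ne l$, and so $z_1\in Z(Q)=Z$, which is absurd. Hence $k=1$.
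\end{proof}

\section{The case in which $Z$ is weakly closed in $Q$}

The goal of this section is the following result.

\begin{proposition}\label{wc}
If $Z$ is weakly closed in $Q$, then $F$ is cyclic and $p$ divides $|C_X(F)|$.
\end{proposition}

So we assume that each $U\in\D$ is the only member of $\D$ in $Q_U$. Since $Z$ is not weakly closed in $S$, there are pairs of distinct commuting members of $\D$. For such a pair $(Z,Y)$ put
$$I=Q\cap Q_Y,\qquad B_Z=C_Q(Y),\qquad B_Y=C_{Q_Y}(Z),\qquad T=B_ZB_Y.$$
The groups $B_Z$ and $B_Y$ normalize each other, so $[B_Z,B_Y]\le B_Z\cap B_Y=I$. As $I\cap Z=I\cap Y=1$, the group $I$ is elementary abelian and central in $T$.

We choose the pair with $|I|$ maximal and, subject to this, with $|T|$ maximal. This choice is symmetric in $Z$ and $Y$. Let $|I|=p^i$, $Y=\langle y\rangle$, $P_Z=C_Q(I)$ and $P_Y=C_{Q_Y}(I)$. In this section bars denote images in $V$ and tildes denote images modulo $I$. If $u\in Q$ and $[y,u]\in I$, then $Y^u\le Q_Y$ and so $Y^u=Y$. Thus
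\begin{equation}\label{star}
u\in Q\text{ and }[y,u]\in I\quad\text{imply}\quad u\in B_Z.
\end{equation}

\begin{lemma}\label{form}
Let $Q^\circ=\{u\in Q\mid [y,u]\in IZ\}$ and $\U=Q^\circ/B_Z$. Then $q(u)=\frac12([y,u],u)$ defines a quadratic form on $\U$, and the following hold.
\begin{enumerate}
\item Either $q$ is anisotropic, or $q=0$ and $\dim\U=1$.
\item $\dim\U=i+\dim C_{\ov I^\perp}(Y)-\dim\ov{B_Z}\ge i$.
\end{enumerate}
In particular, $i\le2$.
\end{lemma}

\begin{proof}
For $u\in Q^\circ$ write $[y,u]=\iota(u)z^{f(u)}$ with $\iota(u)\in I$. Then $\iota$ and $f$ are functions on $\U$. The identity $[y,uu']=[y,u'][y,u]^{u'}$ shows that $\iota$ is a homomorphism and that
$$f(uu')=f(u)+f(u')+(\iota(u),u').$$
Hence the bilinear form $(\iota(u),u')$ is symmetric, and $f=q+\lambda$ with $\lambda$ linear. By (\ref{star}), $f$ vanishes only at $0$. Applying this to the multiples of a non-zero $u\in\U$ shows that exactly one of $q(u)$ and $\lambda(u)$ is zero. If $\lambda=0$, then $q$ is anisotropic. Otherwise $q$ vanishes off a hyperplane, so $q=0$ as $p\ge3$, and $\lambda$ is injective. This proves (i).

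We have $Q^\circ/IZ=C_{V/\ov I}(Y)$, the module $V/\ov I$ is dual to $\ov I^\perp$, and $\ov{B_Z}\le C_{\ov I^\perp}(Y)$. This gives (ii).
\end{proof}

Define
$$N_Z=\{u\in P_Z\mid[y,u]\in B_Z\},\qquad N_Y=\{u\in P_Y\mid[z,u]\in B_Y\},$$
and put $L=\langle N_Z,N_Y\rangle$ and $\Delta=Z^L\cup Y^L$. Then $L$ centralizes $I$. As $N_Z/B_Z=C_{P_Z/B_Z}(Y)$, we have $N_Z>B_Z$ whenever $P_Z>B_Z$.

\begin{lemma}\label{spread}
Assume that $B_Z\ne P_Z$, and put $B_U=Q_U\cap T$ for $U\in\Delta$. Then $B_Y\ne P_Y$, $L$ normalizes $T$ and $\wt T$ is abelian. The groups $B_U$ all have the same order and, for distinct $U,U'\in\Delta$,
$$\wt T=\wt{B_U}\times\wt{B_{U'}}\qquad\text{and}\qquad C_{Q_U}(U')=B_U.$$
\end{lemma}

\begin{proof}
Let $u\in N_Z$. Then $y^u=yx$ with $x\in B_Z\cap[Q,Y]$. Since $[Q,Y]$ centralizes $B_Z$, so does $y^u$. Also $[y^u,B_Y]\le I\le Q_{Y^u}$. Hence every $B_Y$-conjugate of $Y^u$ lies in $Q_{Y^u}$, and so $B_Y$ centralizes $Y^u$. As $T=C_{QB_Y}(Y)$, we get $T\le C_{QB_Y}(Y^u)=T^u$. Thus $N_Z$ normalizes $T$, and by symmetry so does $N_Y$.

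It follows that the members of $\Delta$ lie in $Z(T)$, and that each $B_U$ is a normal subgroup of $T$ containing $I$. The maximality of $|I|$ gives $Q_U\cap Q_{U'}=I$ for distinct $U,U'\in\Delta$.

Take $u\in N_Z\setminus B_Z$. Then $Y^u\ne Y$, so $|\wt{B_Y}|^2\le|\wt T|=|\wt{B_Y}||\wt{B_Z}|$. Hence $|B_Y|\le|B_Z|<|P_Z|=|P_Y|$. Thus $B_Y\ne P_Y$, and symmetry gives $|B_Y|=|B_Z|$. So $\wt T$ is the direct product of any two of the groups $\wt{B_U}$. There are at least three of them, and therefore $\wt T$ is abelian. Finally $T\le C_{Q_U}(U')C_{Q_{U'}}(U)$. Equality holds by the maximality of $|T|$, and so $C_{Q_U}(U')=B_U$.
\end{proof}

\begin{lemma}\label{small}
If $B_Z\ne P_Z$, then $T=IZY$.
\end{lemma}

\begin{proof}
The space $V_0=P_Z/IZ$ is non-degenerate of dimension $2(n-i)$. Its subspace $\beta=B_Z/IZ$ is totally isotropic, because $B_Z'\le I\cap Z=1$. Let $b=\dim\beta$. We must show that $b=0$.

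The groups $\wt{B_U}$ have order $p^{b+1}$ and intersect pairwise trivially in a group of order $p^{2b+2}$. Hence $|\Delta|\le p^{b+1}+1$, and in the case of equality they cover $\wt T$. Since $V_0/\beta$ is dual to $\beta^\perp$,
\begin{equation}\label{index}
|N_Z:B_Z|=|C_{V_0/\beta}(Y)|=|C_{\beta^\perp}(Y)|\ge p^b.
\end{equation}
Similarly $|N_Y:B_Y|\ge p^b$. By Lemma~\ref{spread}, every orbit of $N_Y$ on $\Delta\setminus\{Y\}$ has length $|N_Y:B_Y|$, so there are at most $p$ orbits.

As $[T,N_Y]\le B_Y$, the members of one orbit have the same image in $T/B_Y\cong\wt{B_Z}$. The image of $Y^u$, for $u\in N_Z\setminus B_Z$, is generated by $[y,u]I$. By (\ref{star}), different cosets $B_Zu$ give different non-trivial elements $[y,u]I$. Hence $|N_Z:B_Z|-1\le p(p-1)$, and so $|N_Z:B_Z|=p$. By (\ref{index}), $b\le1$.

Suppose that $b=1$. Then $C_{\beta^\perp}(Y)=\beta$. We claim that $C_{V_0}(Y)=\beta$. The form $q$ vanishes on $C_{V_0}(Y)/\beta=(Q^\circ\cap P_Z)/B_Z$. So, if the claim fails, Lemma~\ref{form} gives $i\le1$ and $\dim C_{V_0}(Y)=2$. As $C_{V_0}(Y)\not\le\beta^\perp$, this $2$-space is non-degenerate. Its perpendicular space has no non-zero fixed vector and so is zero. Then $n=i+1\le2$, a contradiction. Thus $y$ has a single Jordan block on $V_0$.

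Let $u\in N_Z\setminus B_Z$. Then $u$ moves every $U\in\Delta\setminus\{Z\}$, and so
\begin{equation}\label{fpf}
C_{\wt{B_U}}(u)=1\quad\text{for all }U\in\Delta\setminus\{Z\}.
\end{equation}
Since $[\wt T,u]\le\wt{B_Z}$, commutation with $u$ is an isomorphism from $\wt{B_Y}$ to $\wt{B_Z}$, and $|C_{\wt T}(u)|=p^2$.

Assume that $\dim V_0>2$. Then $N_Z/IZ=\ker(y-1)^2\le[V_0,y]$, so we may take $u=[y,u_1]$ with $u_1\in P_Z$. There is $x\in B_Y\setminus I$ with $[x,u]\in IZ$. Now $u^x=[y,u_1^x]$ and $u$ have the same image in $V_0$. Since $C_{V_0}(Y)=\beta$, it follows that $u_1^x\in B_Zu_1$. But then $u^x=[y,u_1]=u$, contrary to (\ref{fpf}).

Therefore $\dim V_0=2$. Put $x=[y,u]\in B_Z\setminus IZ$. Then $[x,u]\in Z^\#$ and $[y,u^s]=x^s[x,u]^{s(s-1)/2}$. So $Z$ and the groups $Y^{u^s}$, $1\le s\le p-1$, have $p$ different images in $T/B_Y$. Hence $N_Y$ has $p$ orbits on $\Delta\setminus\{Y\}$, $|\Delta|=p^2+1$, and the groups $\wt{B_U}$ cover $\wt T$. Now (\ref{fpf}) yields $C_{\wt T}(u)=\wt{B_Z}$, whereas $[x,u]\notin I$. This contradiction shows that $b=0$.
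\end{proof}

\begin{lemma}\label{pearl}
If $B_Z\ne P_Z$, then $|F|\le2$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{spread} and \ref{small} and (\ref{star}), $N_Z$ and $N_Y$ induce two different groups of transvections on the group $\wt T$ of order $p^2$. So $L$ induces $\SL_2(p)$. Let $\mu$ generate $\GF(p)^\times$, and let $h\in L$ be a $p'$-element which acts as $\mu$ on $\wt Z$ and as $\mu^{-1}$ on $\wt Y$. Each $U\in\Delta$ is the only member of $\D$ in $IU$. Therefore $h$ normalizes $Z$ and $Y$, and $h_0=h^{(p-1)/2}$ inverts every member of $\Delta$. Hence the members of $\Delta$ lie in $[T,h_0]=ZY$.

For $u\in N_Z\setminus B_Z$ we now have $[y,u]\in Z^\#$. So $q(u)=0$ and $\ov u\in C_{\ov I^\perp}(Y)\setminus\ov{B_Z}$. Lemma~\ref{form} gives $\dim\U=1$, $I=1$ and $C_V(Y)=\langle\ov u\rangle$. Thus $y$ has a single Jordan block on $V$, and $6\le2n\le p-1$.

Let $h$ act as $\nu$ on $V/[V,y]$. Then it acts as $\nu\mu^{-j}$ on $V(y-1)^j/V(y-1)^{j+1}$, and in particular as $\nu\mu^{1-2n}$ on $C_V(Y)$. From $[y,u]\in Z^\#$ we get $\nu\mu^{-2n}=\mu$. The pairing between $V/[V,y]$ and $C_V(Y)$ gives $\nu^2\mu^{1-2n}=\mu$. Hence $\mu^{2n+2}=1$, and so $2n=p-3$. The Hall--Higman Theorem now shows that $y$ centralizes $F$. The elements of $F$ are then polynomials in $y$ of order prime to $p$, so they are scalars.
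\end{proof}

The configuration with $2n=p-3$ met in this proof is the one which occurs in the fusion systems of \cite{PS3}.

\begin{proof}[Proof of Proposition~\ref{wc}]
As $Y\not\le Q$, $p$ divides $|X|$. By Lemma~\ref{pearl} and symmetry, we may assume that $B_Z=P_Z$ and $B_Y=P_Y$. Then $Y$ centralizes $\ov I^\perp$ and $[V,Y]\le\ov I$. Hence $\U=V/\ov I^\perp$ and $q(w)=\frac12(w,w^y)$ for $w\in V$. Since $y$ acts non-trivially on $V$, the polar form of $q$ is non-zero, and so $q$ is anisotropic.

As $i\le2<n$, the group $B=B_YQ/Q\cong P_Y/I$ is extraspecial of order $p^{1+2(n-i)}$. We identify $Y$ with its centre. The group $B$ centralizes $\ov I$ and $\ov I^\perp/\ov I$, and hence also $V/\ov I^\perp$. We claim that
\begin{equation}\label{semi}
C_V(x)\le\ov I^\perp\quad\text{for all }x\in B^\#.
\end{equation}
Let $w\in C_V(x)$. It is enough to show that $(w,w^y)=0$, and this is clear if $x\in Y$. Otherwise $y=[x,x_1]$ for some $x_1\in B$. Put $w_1=w^{x_1^{-1}}=w+s$, where $s\in\ov I^\perp$. Then
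$$(w,w^y)=(w_1,w_1^x)=(w+s,[s,x])=0,$$
because $[s,x]\in[V,x]\cap\ov I$. This proves (\ref{semi}). In particular $C_V(Y)=\ov I^\perp$.

For $x\in B^\#$, (\ref{semi}) shows that $[C_F(x),Y]$ centralizes $C_V(x)$. So $[C_F(x),Y]=1$ by the $A\times B$-Lemma. Since $B$ has a non-cyclic abelian subgroup, the groups $C_F(x)$ generate $F$, and hence $[F,Y]=1$. Therefore $F$ normalizes $\ov I$ and preserves $q$. Now $[F,B]$ is a $p'$-group which stabilizes the series $0\le\ov I\le\ov I^\perp\le V$, so $[F,B]=1$.

Suppose that $V=V_1\perp V_2$ with both summands non-zero and $B$-invariant. We may choose $w\in V_1\setminus\ov I^\perp$. By (\ref{semi}), $w$ has $|B|$ conjugates, and they all lie in $w+(V_1\cap\ov I^\perp)$. Thus $\dim(V_1\cap\ov I^\perp)\ge2(n-i)+1$ and $\dim V_1\ge2n-2>n$. The same cannot hold for $V_2$, so $V_2\le\ov I^\perp$. But then $V=V_1+\ov I^\perp$ and $\dim V_1\ge2n-i+1\ge2n-1$. This is impossible, as $V_2$ is non-degenerate.

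It follows that $C_V(f)=0$ for all $f\in F^\#$. So $F$ is a group of isometries of $(\U,q)$ which acts without non-zero fixed vectors, and $\dim\U\in\{1,2\}$. If $\dim\U=2$, then $F$ contains no reflection. In both cases $F$ is cyclic.
\end{proof}

\section{The Fitting subgroup of $H/Q$}

In this section we assume that there is $Y=\langle y\rangle\in\D$ with $Z\ne Y\le Q$. Then $Q$ induces on $ZY$ all the transvections with centre $Z$, and every subgroup of order $p$ in $ZY$ belongs to $\D$.

\begin{lemma}\label{sym}
We have $Z\le Q_Y$.
\end{lemma}

\begin{proof}
Suppose not, and let $Q_1=C_Q(Y)$. Then $Q_1'=Z$ and $Z(Q_1)=ZY$. The normal subgroup $Q\cap Q_Y$ of $Q_1$ does not contain $Z$, so it is central and equals $Y$. Hence $[Q_1,C_{Q_Y}(Z)]\le Y$.

If an element of $Q_Y$ normalized $ZY$ without centralizing it, then $N_G(ZY)$ would induce at least $\SL_2(p)$. Some element would interchange $Z$ and $Y$, giving $Z\le Q_Y$. Therefore $C_{V_Y}(Z)=C_{Q_Y}(Z)/Y\le C_{V_Y}(Q_1)$. Taking perpendicular spaces and using $Z=Q_1'$, we obtain
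$$[V_Y,Q_1]\le[V_Y,Z]\le[V_Y,Q_1,Q_1].$$
So $[V_Y,Q_1]=0$ and $Z\le Q_1\le Q_Y$, a contradiction.
\end{proof}

Set $E=Q\cap Q_Y$, which is elementary abelian, and
$$v=yZ,\qquad U=E/Z,\qquad A=C_{Q_Y}(Z)Q/Q.$$
Then $A\cong C_{Q_Y}(Z)/E$ is elementary abelian. Since $[C_Q(Y),C_{Q_Y}(Z)]\le E$ and $[E,Q_Y]\le Y$, the group $A$ centralizes each factor of the series
\begin{equation}\label{flag}
0<\langle v\rangle\le U\le v^\perp<V.
\end{equation}

\begin{lemma}\label{A}
The following hold.
\begin{enumerate}
\item Some $2$-element $h$ inverts $ZY$ and acts on the factors of (\ref{flag}), from the bottom up, as $-1,1,-1,1$.
\item $U=U^\perp$ and $|A|=p^{n-1}$.
\item $A$ acts faithfully on $U$ as the group of all transvections with centre $\langle v\rangle$, and on $V/U$ as the group of all transvections with axis $v^\perp/U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W_1=C_Q(Y)/E$ and $W_2=C_{Q_Y}(Z)/E$. Choose $u\in Q$ and $w\in Q_Y$ with $y^u=yz=z^w$. These elements act on $W_1\times W_2$ as
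$$u:(s,t)\mapsto(s+\alpha(t),t),\qquad w:(s,t)\mapsto(s,t+\gamma(s))$$
for some linear maps $\alpha$ and $\gamma$. Since $Y^u=Z^w$, we have $W_2^u=W_1^w$, and this says that $\gamma=\alpha^{-1}$. Thus $W_1\times W_2$ is a direct sum of copies of the $\langle u,w\rangle$-module $ZY$.

Let $h\in\langle u,w\rangle$ be a $2$-element which inverts $ZY$. Then $h$ inverts $W_1=v^\perp/U$, and it centralizes $E/ZY$ because $u$ and $w$ do. As $h$ inverts $Z$, it multiplies the form on $V$ by $-1$, and so it centralizes $V/v^\perp$. This is (i). Both eigenspaces of $h$ are totally isotropic, so $n=\dim C_V(h)=\dim U$. Hence $|A|=|W_2|=|W_1|=p^{n-1}$, which is (ii).

Now $E$ is a maximal abelian subgroup of $Q_Y$. This gives the first assertion in (iii), and the second is its dual.
\end{proof}

Let $\widehat V$ be obtained from $V$ by extending scalars to an algebraic closure of $\GF(p)$. We keep the names $U$ and $v^\perp$ for the extended subspaces. By Lemma~\ref{A}(iii),
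\begin{equation}\label{cover}
V_1+U=\widehat V\quad\text{for every $A$-submodule }V_1\not\le v^\perp.
\end{equation}

\begin{lemma}\label{indec}
$\widehat V$ is not the perpendicular sum of two non-zero $A$-submodules.
\end{lemma}

\begin{proof}
By Lemma~\ref{A}(iii), $C_{\widehat V}(A)$ lies in $v^\perp$ and meets $U$ in $\langle v\rangle$. It is $h$-invariant, so it is negated by $h$ and is totally isotropic.

Suppose that $\widehat V=V_1\perp V_2$ with $V_1\not\le v^\perp$ and $V_2\ne0$. By (\ref{cover}), $V_2\cap U=(V_1+U)^\perp=0$. Hence $A$ centralizes $V_2\cap v^\perp$. So the non-degenerate space $V_2$ has a totally isotropic subspace of codimension at most $1$. Thus $\dim V_2=2$ and $V_2\not\le v^\perp$. Now (\ref{cover}) gives $n\le2$, a contradiction.
\end{proof}

\begin{lemma}\label{abelian}
Let $N$ be an $A$-invariant abelian subgroup of $F$ with $N\not\le\langle-1\rangle$. Then one of the following holds.
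\begin{enumerate}
\item $F$ is cyclic and $[F,A]=1$.
\item $p=n=3$, $N$ is an elementary abelian $2$-group, and the weight spaces of $N$ on $V$ are three non-degenerate $2$-spaces which $A$ permutes transitively.
\end{enumerate}
\end{lemma}

\begin{proof}
The weight spaces of $N$ on $\widehat V$ for weights $\chi$ and $\psi$ are perpendicular unless $\psi=\chi^{-1}$. By Lemma~\ref{indec}, the set of weights is $\mathcal O\cup\mathcal O^{-1}$ for a single $A$-orbit $\mathcal O$.

Suppose that $\mathcal O\ne\mathcal O^{-1}$. Then $\widehat V=V_1\oplus V_2$ for two $A$-submodules of dimension $n$ which are dual to each other. By (\ref{cover}) we may assume that $V_1\cong\widehat V/U$, and then $V_2\cong U$. Lemma~\ref{A}(iii) shows that $[V,A,A]=0$ and that $\bigcap_{a\in A^\#}[V,a]$ has dimension $1$.

Let $A_0$ be a hyperplane of $A$ and $F_0=[C_F(A_0),A]$. The non-zero space $[V,A_0]$ is normalized by $C_F(A_0)$ and centralized by $A$, so it is centralized by $F_0$. Applying Lemma~\ref{indec} to $V=C_V(F_0)\perp[V,F_0]$ gives $F_0=1$. Hence $[F,A]=1$. By Lemma~\ref{indec} again, $C_V(f)=0$ for all $f\in F^\#$. So $F$ acts faithfully on $\bigcap_{a\in A^\#}[V,a]$, and (i) holds.

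Now suppose that $\mathcal O=\mathcal O^{-1}$. As $|\mathcal O|=p^s$ is odd, one weight, and hence every weight, is its own inverse. So $N$ is an elementary abelian $2$-group, its weight spaces are non-degenerate and defined over $\GF(p)$, and $s\ge1$. Let $V_1\le V$ be a weight space, $A_1=N_A(V_1)$ and $A=A_1\times A_2$. Then $V$ is a free $A_2$-module, so it has Loewy length $s(p-1)+1$ for $A_2$. This is at most $4$ by (\ref{flag}). Thus $p=3$ and $A_2=\langle a\rangle$ has order $3$.

The map $(a-1)^2$ embeds the $A_1$-module $V_1$ in $U$, so $\dim[V_1,A_1]\le1$. As $A$ is abelian and transitive on the weight spaces, $A_1$ is faithful on $V_1$. It is therefore a group of symplectic transvections with a common centre. So $|A_1|\le3$ and $n=3$.
\end{proof}

In what follows, $W$ is the natural module for $\SL_2(3)$.

\begin{proposition}\label{fitting}
One of the following holds.
\begin{enumerate}
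\item $F$ is cyclic or isomorphic to $\Q_8$, and $p$ divides $|C_X(F)|$.
\item $p=n=3$ and $Z(F_0)\le F\le F_0$, with $F_0$ as in Theorem~\ref{PSSthm}. Moreover, $X$ is irreducible on $V$, and either $F\cong2^2\times\Q_8$ or $|F|\in\{2^7,2^9\}$.
\item $Q\cong3^{1+8}_+$, $F=F^*(X)\cong2^{1+6}_-$, and $FA$ acts on $V=W\otimes W\otimes W$ as $\SL_2(3)\otimes\SL_2(3)\otimes\SL_2(3)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume that (i) fails. Then $|F|>2$, and $F\not\cong\Q_8$ because $|A|\ge p^2$.

Suppose first that $F$ has a characteristic abelian subgroup $N\not\le\langle-1\rangle$. Then Lemma~\ref{abelian}(ii) holds and $X$ permutes the three weight spaces. So $X\le\Sp_2(3)\wr\Sym(3)$, $X$ is soluble and $F\le F_0$. Write $A=\langle a_1,a\rangle$, where $a$ permutes the weight spaces cyclically and $a_1$ acts with order $3$ on each of them. As $C_X(F)\le F$, we have $F\not\le Z(F_0)$.

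Regard $F_0/Z(F_0)$ as a $3$-space over $\GF(4)$ on which $a_1$ is a scalar. The image of $F$ is a non-zero subspace, so it contains an eigenvector of $a$. All three coordinates of this vector are non-zero, so its preimages square to $-1$. Hence $Z(F_0)=[N,a]\times\langle-1\rangle\le F$, and $|F|$ is $2^5$, $2^7$ or $2^9$. In the first case $F\cong[N,a]\times\Q_8$. The three weight spaces are pairwise non-isomorphic irreducible $F$-modules, so $X$ is irreducible on $V$. Thus (ii) holds.

We may now assume that every characteristic abelian subgroup of $F$ lies in $\langle-1\rangle$. Then $F$ is a $2$-group, and by P.~Hall's theorem it is extraspecial of order $2^{1+2m}$ with centre $\langle-1\rangle$. The dihedral group of order $8$ has a characteristic cyclic subgroup of order $4$, so $m\ge2$. Since $2^m$ divides $2n$, we have $n\ge4$. By Lemma~\ref{abelian}, every $A$-invariant abelian subgroup of $F$ lies in $Z(F)$. In particular $C_F(A)=Z(F)$.

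Let $A_1,\dots,A_l$ be the hyperplanes of $A$ for which $F_j=C_F(A_j)>Z(F)$. By coprime action, $F/Z(F)$ is the perpendicular sum of the spaces $F_j/Z(F)$. So $F$ is the central product of the extraspecial groups $F_j$.

Let $a\in A\setminus A_j$. Then $a$ is fixed point free on $F_j/Z(F)$, and $F_j\langle a\rangle$ acts faithfully on $[V,A_j]\le v^\perp$. The minimal polynomial of $a$ on $v^\perp$ has degree at most $3$, so $p=3$ by the Hall--Higman Theorem. If $x\in F_j$ were a non-central involution, then $\langle x,x^a\rangle Z(F)$ would be an $A$-invariant elementary abelian group of order $8$. Hence $F_j\cong\Q_8$ and $l=m$.

We can therefore write $V=W\otimes W\otimes V'$, where $F_1$ and $F_2$ act on the first and second factor and $V'$ is symplectic. The centralizer of $F_1F_2$ in $\Sp(V)$ is $\Sp(V')$. The group $A$ acts on each of the three factors, with kernels $A_1$ and $A_2$ on the first two. So $A_{12}=A_1\cap A_2$, which has order $3^{n-3}>1$, acts faithfully on $V'$. Put $V''=[V',A_{12}]$ and take $a\in A\setminus(A_1\cup A_2)$. Then $a$ has a Jordan block of size $3$ on $W\otimes W$. Hence it has at least $\dim V''$ such blocks on
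$$W\otimes W\otimes V''=[V,A_{12}]\le v^\perp.$$
As $[v^\perp,a,a]\le\langle v\rangle$, we get $\dim V''=1$. So $A_{12}$ is a group of symplectic transvections with a common centre. Thus $|A_{12}|=3$, $n=4$ and $m\le3$.

If $m=2$, then $C_X(F)\le\Sp(V')\cong\SL_2(3)$ is a soluble normal subgroup of $X$ with Fitting subgroup $Z(F)$. So it equals $Z(F)$, and yet it contains $A_{12}$. Therefore $m=3$, and $F\cong2^{1+6}_-$ is absolutely irreducible on $V$. It follows that $Q$ has exponent $3$ and $C_X(F)=Z(F)$. In particular $A$ is faithful on $F$, and (iii) holds.
\end{proof}

In case (iii), $X/F$ is a subgroup of $N_{\Sp(V)}(F)/F\cong\Omega_6^-(2)\cong\PSp_4(3)$ by \cite[Proposition 4.6.9]{KL}. In particular,
\begin{equation}\label{notrans}
\text{no element of $X$ induces a transvection on $F/Z(F)$.}
\end{equation}

\section{A subgroup of $C_G(\sigma)$}

In this section and the next we prove the following theorem.

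\begin{theorem}\label{D4}
Assume that Proposition~\ref{fitting}(iii) holds and that $FA/F$ is the only elementary abelian subgroup of order $27$ in $X/F$. Then $F^*(G)\cong\POm_8^+(3)$.
\end{theorem}

Under this hypothesis $FA$ is normal in $N_G(Z)/Q$. So $N_G(Z)/Q$ permutes the three factors $\SL_2(3)$, and it lies in the group $\Gamma$ induced by $\GL_2(3)\wr\Sym(3)$ on $W\otimes W\otimes W$. In particular $H$ is a $\{2,3\}$-group. We calculate with tensors as in \cite[Section 3]{PS}, and we abbreviate $x_1\otimes x_2\otimes x_3$ to $x_1x_2x_3$. For a non-zero pure tensor put
$$\Theta(x_1x_2x_3)=Wx_2x_3+x_1Wx_3+x_1x_2W.$$
This is a $4$-space, and every pure tensor in it lies in one of the three summands. The same description applies to $V_Y$ for each $Y\in\D$.

\begin{lemma}\label{pure}
A subgroup $Y\ne Z$ of order $3$ in $Q$ belongs to $\D$ if and only if $YZ/Z$ is spanned by a pure tensor $v$. In this case $(Q\cap Q_Y)/Z=\Theta(v)$.
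\end{lemma}

\begin{proof}
If $Y\in\D$, then the group $A$ attached to $Y$ in Section~4 is a Sylow $3$-subgroup of $\SL_2(3)\otimes\SL_2(3)\otimes\SL_2(3)$. So $C_V(A)$ is spanned by a pure tensor $v$, and $[V,A,A]=\Theta(v)$. By (\ref{flag}) and Lemma~\ref{A}(ii), these spaces are $YZ/Z$ and $U$. The converse holds because $F$ is transitive on the $1$-spaces spanned by pure tensors.
\end{proof}

Fix such a $Y$, with $E$ and $A$ as in Section~4. An involution of $H$ which inverts $V$ normalizes a complement to $Z$ in $ZY$. After conjugating in $Q$ we obtain such an involution $\sigma$ which inverts $Y$. Set
$$C=C_G(\sigma)\qquad\text{and}\qquad J=C_{Q_Y}(\sigma).$$

Consider the action of $\sigma$ on $V_Y$. It centralizes $ZY/Y$, spanned by $eee$ say, and it inverts $E/ZY=\Theta(eee)/\langle eee\rangle$. So $\sigma$ normalizes each of the three summands of $\Theta(eee)$ and does not permute the tensor factors. We can thus complete $e$ to a symplectic basis $\{e,f\}$ in each factor so that $\sigma$ acts as $\delta\otimes\delta\otimes\delta$, where $\delta$ fixes $e$ and negates $f$. Therefore $J$ is elementary abelian of order $3^4$ and maps isomorphically onto the span of
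$$v_0=eee,\qquad v_1=eff,\qquad v_2=fef,\qquad v_3=ffe.$$
A pure tensor fixed by $\sigma$ is a product of eigenvectors of $\delta$. Hence $J$ contains exactly four members $Z_0=Z,Z_1,Z_2,Z_3$ of $\D$, corresponding to the vectors $v_i$, and $J$ is their direct product.

\begin{lemma}\label{K}
There are pairwise commuting subgroups $K_0,\dots,K_3$ of $C$ such that $Z_i\le K_i\cong\SL_2(3)$ and $Z(K_i)=\langle\sigma\rangle$. The group $N_C(J)$ permutes them transitively, and $N_C(Z)$ normalizes their product.
\end{lemma}

\begin{proof}
Let $\omega\in O_2(\SL(W))$ map $e$ to $f$ and $f$ to $-e$. The maps $\omega\otimes\omega\otimes1$ and $1\otimes\omega\otimes\omega$ lie in $F(C_G(Y)/Q_Y)$, commute with $\sigma$ on $V_Y$, and generate a group which is transitive on the spaces $\langle v_i\rangle$. By the Frattini argument they are induced by elements of $N_C(Y)$, and this group normalizes $J$. So $N_C(J)$ is transitive on $\{Z_0,\dots,Z_3\}$.

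Since $C_Q(\sigma)=Z$, we have $N_C(Z)/Z\cong N_G(Z)/Q$. The preimage of $F$ in $N_C(Z)$ is $Z\times R$ with $R\cong F$. Also $JQ/Q=A$, and so $RJ$ is normal in $N_C(Z)$.

By Lemma~\ref{pure} there are exactly three subgroups $ZYY'$ of order $27$ with $Y'\in\D$ and $Y'\le E$. Their images, both in $V$ and in $V_Y$, are the three summands of the image of $E$. Calculating with the form on $V_Y$, we see that each of $Z_1$, $Z_2$ and $Z_3$ centralizes two of these subgroups. Read in $V$, this says that each of them acts non-trivially on just one tensor factor. As they generate $A$ modulo $Q$, we obtain
$$RJ=Z\times K_{01}K_{02}K_{03},$$
where the groups $K_{0j}=\langle Z_j^R\rangle\cong\SL_2(3)$ commute pairwise and have centre $\langle\sigma\rangle$. In the same way we define subgroups $K_{ij}\ge Z_j$ of $C_C(Z_i)$ for all $i\ne j$. They are permuted by $N_C(J)$.

Let $i,j,k$ be distinct. Then $K_{ij}\le C_C(Z_k)$ and $K_{ij}=\langle Z_j^{K_{ij}}\rangle$. As $Z_j$ lies in the subnormal subgroup $K_{kj}$ of $C_C(Z_k)$, it follows that $K_{ij}=K_{kj}$. So $K_j=K_{ij}$ does not depend on $i$. Any two of the $K_j$ commute, as we see by using a third index. Finally $N_C(Z)\le RN_C(J)$ by the Frattini argument.
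\end{proof}

Set
$$K=K_0K_1K_2K_3,\qquad R^*=O_2(K)\cong2^{1+8}_+,\qquad M=N_G(K).$$
Then $J\in\Syl_3(K)$ and $\langle N_C(Z),N_C(J)\rangle\le M\le C$.

\begin{lemma}\label{unique}
Every member of $Z^C$ which is contained in $M$ lies in $K$ and belongs to $Z^M$. Consequently, each member of $Z^C$ fixes exactly one coset of $M$ in $C$.
\end{lemma}

\begin{proof}
Let $Z'\in Z^C$ with $Z'\le M$. If $Z'\le K$, then $Z'$ is $K$-conjugate to some $Z_i$, and so $Z'\in Z^M$.

Suppose that $Z'\not\le K$. Conjugating in $M$, we may assume that $Z'$ normalizes $J$, and then that it centralizes $Z$. The $3$-elements of $\Gamma$ which preserve each tensor factor lie in $FA$. As $Z'\not\le RJ$, it follows that $Z'$ permutes the tensor factors of $V$ cyclically. So a generator of $Z'$ is $\Gamma$-conjugate to the cyclic shift of the factors. The shift fixes $xxx$ for every $x\in W$, and hence $C_V(Z')$ is not totally isotropic.

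Each coset of $Z$ in $Q$ contains exactly one element inverted by $\sigma$. Therefore $Z'$ centralizes two non-commuting elements $x_1,x_2\in Q$ which are inverted by $\sigma$. Since $Z'\in Z^C$, the image of $\sigma$ in $C_G(Z')/Q_{Z'}$ is central, and so $x_1,x_2\in Q_{Z'}$. But then $Z=\langle[x_1,x_2]\rangle=Z'$, a contradiction.

If $Z\le M^g$ with $g\in C$, we now have $Z^{g^{-1}}\in Z^M$. As $N_C(Z)\le M$, this gives $g\in M$.
\end{proof}

The hypothesis says nothing about the centralizers of $3$-elements which are not $3$-central. The next lemma supplies what we need.

\begin{lemma}\label{hyper}
Let $J_0$ be a subgroup of index $3$ in $J$ which contains none of the $Z_i$. Then $C_G(J_0)=C_{Q_Y}(J_0)\langle\sigma\rangle$.
\end{lemma}

\begin{proof}
Put $L=C_G(J_0)$ and $P=C_{Q_Y}(J_0)$. For all $i\ne j$, the image of $J_0$ in $V_Y$ contains one of the vectors $v_i\pm v_j$. So it contains vectors
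\begin{equation}\label{rank2}
e\otimes(e\otimes e\pm f\otimes f)\qquad\text{and}\qquad f\otimes(e\otimes f\pm f\otimes e),
\end{equation}
as well as corresponding vectors for the other two positions. The bracketed tensors have rank $2$. An element of $\Gamma$ which fixes these six vectors must therefore preserve each tensor factor, and normalize $\langle e\rangle$ and $\langle f\rangle$ in it. It then has the form $\pm\delta^a\otimes\delta^b\otimes\delta^c$ and fixes each $v_i$, so it is $1$ or $\delta\otimes\delta\otimes\delta$. Hence $N_L(Y)=P\langle\sigma\rangle$. As $P'=Y$, it follows that $P\in\Syl_3(L)$.

Suppose that $g\in L$ and $Y\ne Y^g\le P$. Then $J_0\le Q_Y\cap Q_{Y^g}$, so the vectors (\ref{rank2}) lie in some $\Theta(x_1x_2x_3)$ by Lemma~\ref{pure}. The image of this space in $(W/\langle x_1\rangle)\otimes W\otimes W$ is spanned by a pure tensor, whereas one of the vectors (\ref{rank2}) has an image of rank $2$. Thus $Y$ is weakly closed in $P$ with respect to $L$.

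We have $|P:JY|=3$. So $P_1=N_L(Y)'=[P,\sigma]$ is elementary abelian of order $9$, contains $Y$ and is inverted by $\sigma$. Let $L/L_0$ be the largest abelian $3$-quotient of $L$. By Gr\"un's theorem, $P_1=P\cap L_0\in\Syl_3(L_0)$. The weak closure of $Y$ gives $N_{L_0}(P_1)=P_1\langle\sigma\rangle$. Hence $L_0$ is $3$-soluble by Theorem~\ref{STthm}.

Let $O=O_{3'}(L_0)$. Then $C_O(Y)=1$, since $C_L(Y)=P$. If $Y'\le ZY$ has order $3$, then $Y'\in\D$ and $Y\le Q_{Y'}$. So $[C_O(Y'),Y]\le O\cap Q_{Y'}=1$, and $C_O(Y')=1$. Therefore $O=1$. As $P_1$ is abelian, it is now normal in $L_0$. So $L_0=P_1\langle\sigma\rangle$ and $L=P\langle\sigma\rangle$.
\end{proof}

From here on, tildes denote images in $C/\langle\sigma\rangle$. Put $D=\wt{R^*}$ and $D_i=O_2(\wt{K_i})$. Then $D=D_0\perp D_1\perp D_2\perp D_3$ is an orthogonal space over $\GF(2)$. The \emph{weight} of an element of $D$ is the number of its non-trivial coordinates. The non-singular elements are those of odd weight.

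\begin{lemma}\label{NR}
The following hold.
\begin{enumerate}
\item $C_G(R^*)=\langle\sigma\rangle$ and $N_G(R^*)=M$.
\item $M/R^*$ acts faithfully on $D$ as a subgroup of $\Sym(3)\wr\Sym(4)$ which contains no transvections.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $O=C_G(R^*)$. Then $C_O(Z)\le C_H(R)=Z\langle\sigma\rangle$ and $Z\not\le O$. So $C_O(Z_i)=\langle\sigma\rangle$ for each $i$, and in particular $O$ is a $3'$-group. It is generated by the groups $C_O(J_0)$ with $|J:J_0|=3$. Lemma~\ref{hyper} now gives $O=\langle\sigma\rangle$. Thus $N/R^*$ acts faithfully on $D$, where $N=N_G(R^*)$.

Call the spaces $[D,Z']$ with $Z'\in Z^N$ \emph{lines}. They are the $N$-conjugates of $D_0$, so their non-trivial elements have odd weight. Suppose that the line $[D,Z']$ is perpendicular to some $D_i$. Then $Z'$ and $Z_i$ commute modulo $R^*$, so an $R^*$-conjugate of $Z'$ centralizes $Z_i$. Hence $Z'\le M$. By Lemma~\ref{unique}, $Z'\le K$ and the line is one of the $D_j$.

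Let $\ell=\{1,x,x',xx'\}$ be a line with $x\in D_0$. We may assume that $x'$ has a non-trivial coordinate in $D_0$. As $x'$ has odd weight, it has trivial coordinate in some $D_i$ with $i\ne0$. Then $\ell\perp D_i$, and so $\ell=D_0$. It follows that distinct lines intersect trivially.

Now let $\ell=[D,Z']$ be any line and $x\in\ell^\#$. Some $Z_i$ centralizes $x$. It therefore normalizes $\ell$, and so centralizes $\ell$. Hence $\ell\perp D_i$ and $Z'\le K$. So $K=\langle Z^N\rangle$ is normal in $N$, and (i) holds.

The group $M$ permutes the $D_i$. If it contained an element inducing a transvection on $D$, then this element would centralize three of the $D_i$. Conjugating in $M$ and multiplying by an element of $R^*$, we would obtain an element of $H$ which induces a transvection on $\wt R$. This contradicts (\ref{notrans}).
\end{proof}

\section{The centralizer of $\sigma$ and the proofs of Theorems~\ref{Main1} and \ref{Main2}}

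We keep the notation of Section~5. For $g\in C$, coordinates and weights in $D^g$ refer to the decomposition $D_0^g\times\dots\times D_3^g$. The first lemma is a variant of \cite[Lemma 2.1]{PS}.

\begin{lemma}\label{light}
Let $g\in C$. If $b\in D^g$ has weight at most $3$ and centralizes some $\wt{K_i}$, then $b\in D$.
\end{lemma}

\begin{proof}
The element $b$ centralizes $\wt{Z_i}$ and some $\wt{Z_j^g}$. By Sylow's Theorem there is $c\in C$ such that $b^c=b$ and $\wt{Z_i}$ and $\wt{Z_j^{gc}}$ generate a $3$-group. By Lemma~\ref{unique}, $|C:M|\equiv1\pmod3$, so this $3$-group fixes a coset of $M$. The only coset fixed by $Z_i$ is $M$, and the only coset fixed by $Z_j^{gc}$ is $Mgc$. Hence $gc\in M$ and $b\in D^{gc}=D$.
\end{proof}

\begin{lemma}\label{big}
Let $g\in C$ and $B=D^g\cap\wt M$. If $|B|\ge2^7$, then $B\le D$.
\end{lemma}

\begin{proof}
Suppose that $|B:B\cap D|=2^r>1$, and let $|D:C_D(B)|=2^c$. By Lemma~\ref{NR}, $B$ induces a group of order $2^r$ on $D$. Since $B\cap D\le C_D(B)$, we have
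\begin{equation}\label{cr}
2^7\le|B|\le2^{8+r-c}.
\end{equation}

Consider an orbit $\mathcal O$ of $B$ on $\{D_0,\dots,D_3\}$, of length $2^s$ say. The stabilizer of a member of $\mathcal O$ induces on that member a group of order $2^\epsilon\le2$. On $\langle\mathcal O\rangle$, the group $B$ induces a group of rank $r_{\mathcal O}=s+\epsilon$, whose fixed space has codimension $c_{\mathcal O}=2^{s+1}-2+\epsilon$. So $c_{\mathcal O}-r_{\mathcal O}$ is $0$, $1$ or $4$ according as $s$ is $0$, $1$ or $2$. Furthermore $c=\sum c_{\mathcal O}$ and $r\le\sum r_{\mathcal O}$. If $r=\sum r_{\mathcal O}$, then $B$ centralizes each $D_i$ which it normalizes, because it induces no transvection. As $c-r\le1$, one of the following holds.
\begin{enumerate}
\item[(a)] $B$ interchanges two of the $D_i$ and centralizes the other two, and $r\le2$.
\item[(b)] $B$ normalizes each $D_i$ and acts non-trivially on exactly $r+1$ of them.
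\end{enumerate}
In both cases $c=r+1$. So (\ref{cr}) gives $|B|=2^7$ and $B\cap D=C_D(B)$.

This argument shows in particular that $D$ is the only $C$-conjugate of $D$ in $\wt M=N_{\wt C}(D)$. Hence $D$ is weakly closed in a Sylow $2$-subgroup of $\wt C$, and $\wt M$ controls fusion in $D$. It follows that an element of $D\cap D^g$ has the same weight in $D$ as in $D^g$.

Choose $i$ so that $B$ normalizes $D_i$ and, if possible, centralizes it. Put $B_1=C_B(\wt{K_i})$. Since $B/B_1$ embeds in $\mathrm{Aut}(\Alt(4))\cong\Sym(4)$, we have $|B_1|\ge2^5$. The group $B_2=B_1\cap D$ consists of the elements of $C_D(B)$ with trivial coordinate in $D_i$. So $|B_2|=2^4$ if $r=1$, and $|B_2|=2^3$ if $r\in\{2,3\}$.

Let $\pi_j:D^g\to D_j^g$ be the projections. By Lemma~\ref{light}, $B_1\cap\ker\pi_j\le B_2$. Therefore, for every $j$,
$$|B_1:B_2|=|\pi_j(B_1):\pi_j(B_2)|.$$
Choosing $j$ with $\pi_j(B_2)\ne1$ gives $|B_1:B_2|\le2$, and so $r=1$. Then $B$ centralizes a second factor $D_k$, and $D_k\le B_2$. The non-trivial elements of $D_k$ have weight $1$ in $D^g$, so $D_k=D_j^g$ for some $j$. For this $j$ we obtain $B_1=B_2$, a contradiction.
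\end{proof}

\begin{proposition}\label{CM}
We have $C=M$.
\end{proposition}

\begin{proof}
Let $C_0$ be minimal among the subnormal subgroups of $C$ which contain $K$, and put $M_0=M\cap C_0$. Suppose that $M_0>K$. By Lemma~\ref{NR}, $M_0/K$ is a soluble $\{2,3\}$-group. So there is a non-zero homomorphism $\lambda:M_0\to\mathbb Z/r\mathbb Z$, with $r\in\{2,3\}$, which vanishes on $K$.

If $r=2$, then Lemmas~\ref{NR} and \ref{big} allow us to apply Lemma~\ref{transfer} to $D\le\wt{C_0}$. So $\lambda$ extends to $C_0$. If $r=3$, then $\lambda$ is non-zero on $N_{C_0}(J)$ by the Frattini argument. A $C$-conjugate of $J$ which normalizes $J$ lies in $K$ by Lemma~\ref{unique}, and so equals $J$. By Lemma~\ref{transfer}, the restriction of $\lambda$ to $N_{C_0}(J)$ extends to $C_0$. In both cases $C_0$ has a proper normal subgroup which contains $\langle J^K\rangle=K$. This contradicts the choice of $C_0$.

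Thus $M_0=K$, and $N_{C_0}(J)=J\times\langle\sigma\rangle$. By Burnside's theorem, $C_0$ has a normal $3$-complement $C_1$. Now $N_{\wt{C_1}}(D)=D$, so $\wt{C_1}$ has a normal $2$-complement, again by Burnside's theorem. Hence $C_0=OK$ with $O$ a normal $\{2,3\}'$-subgroup. If $|J:J_0|=3$, then $C_G(J_0)$ is a $\{2,3\}$-group, since it lies in a conjugate of $H$ or is given by Lemma~\ref{hyper}. Therefore $O=1$, and $K$ is subnormal in $C$.

It follows that $D\le O_2(\wt C)$. By Lemma~\ref{big}, $D$ is weakly closed in a Sylow $2$-subgroup of $\wt C$. So $D$ is normal in $\wt C$, and $C=M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D4}]
Every subgroup of order $3$ in $ZY$ belongs to $\D$, and $O_{3'}(H)=1$. Hence $O_{3'}(G)=1$. As $X$ is irreducible on $V$, Lemma~\ref{simple} shows that $G_0=F^*(G)$ is simple and contains every member of $\D$. So $G_0$ contains $K$, and it contains the non-abelian group $QJ$ of order $3^{12}$.

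By Proposition~\ref{CM} and Lemma~\ref{NR}, $C$ is soluble, $O_{2'}(C)=1$ and $K_0$ is subnormal in $C$. Theorem~\ref{CIT} shows that $G_0$ is of Lie type in odd characteristic. By \cite[Table 4.5.1]{GLS3}, the simple groups of this kind which have an involution with soluble centralizer are $\PSL_2(q)$, $\PSL_3(3)$, $\PSU_3(3)$, $\PSp_4(3)$, $\G_2(3)$, $\PSL_4(3)$, $\PSU_4(3)$, $\Omega_7(3)$ and $\POm_8^+(3)$. Only the last has a non-abelian subgroup of order $3^{12}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{Main1} and \ref{Main2}]
If $X$ has no components, then $C_X(F)\le F$ has order prime to $p$. So either of the two hypotheses on $H/Q$ excludes the conclusion of Proposition~\ref{wc} and case (i) of Proposition~\ref{fitting}. Thus $Z$ is not weakly closed in $Q$, and case (ii) or (iii) of Proposition~\ref{fitting} holds.

If $n=3$, then Theorem~\ref{PSSthm} completes the proof. If $n\ge4$, then we are in case (iii). By Lemma~\ref{over}, either Theorem~\ref{D4} or Theorem~\ref{PSthm} applies.
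\end{proof}

\section{The proof of Theorem~\ref{Main3}}

In this section we use the classification of the finite simple groups. By Lemma~\ref{simple} we may assume that $G_0=F^*(G)$ is a non-abelian simple group which contains $Z$.

\begin{lemma}\label{cross}
If $G_0$ is of Lie type in characteristic $r\ne p$, and not in characteristic $p$, then $p=3$ and $G_0\cong{}^2\E_6(2)$.
\end{lemma}

\begin{proof}
Suppose that $Z$ is weakly closed in $S$. By \cite[Theorem 1.2]{FF}, a simple group of this kind with a strongly closed subgroup of order $p$ either has cyclic Sylow $p$-subgroups, or is $\G_2(q)$ with $p=3$. In both cases $S\cap G_0$ has an abelian subgroup of index at most $p$, and $\Out(G_0)$ has cyclic Sylow $p$-subgroups. Then $Q$ has an abelian subgroup of index at most $p^2$, contrary to $n\ge3$. So $Z$ is not weakly closed in $S$.

By \cite[Theorem 4.2.2]{GLS3}, $L=O^{r'}(C_{G_0}(Z))$ is a central product of groups $L_j$ of Lie type in characteristic $r$, and $C_{G_0}(Z)/L$ has an abelian normal subgroup of index at most $p$. The groups $L_j$ are subnormal in $H$, which has no components, so they are soluble. As $\Out(G_0)$ is soluble, so is $H$. By Theorems~\ref{Main1} and \ref{Main2}, we may assume that $p=n=3$ and $F\cong2^2\times\Q_8$.

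By Propositions~\ref{wc} and \ref{fitting}, $Z$ is not weakly closed in $Q$ and $X$ is irreducible on $V$. Hence $Q\le G_0$. Since $Q$ has no abelian subgroup of index $3$, we have $L\ne1$. Then $L\not\le Q$, and so $Q=[Q,L]\le L$. Each $F^*(L_j)$ is a $3$-group, so $L_j$ is $\SL_2(2)$, $\PSU_3(2)$ or $\SU_3(2)$. Moreover $O_3(L_j)$ is normal in $Q$ and thus contains $Z$, which forces $L_j\cong\SU_3(2)$. As $Q=O_3(L)$ has order $3^7$, there are at least three factors. So $L/Q$ is a normal $2$-subgroup of $X$ of order at least $2^9$, whereas $|F|=2^5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main3}]
Suppose that $G_0\cong\Alt(m)$. As $p^7$ divides $|G|$, we have $G\le\Sym(m)$. The $p$-cycles of $z$ generate a normal $p$-subgroup of $H$, so they lie in $Q$. No quotient of two different $p$-cycles of $z$ lies in $Z$, and hence $Q$ centralizes each of them. Thus $z$ is a $p$-cycle and $Z$ is a direct factor of $H$, contrary to $Z=Q'$.

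If $G_0$ is of Lie type, then (ii) or (iii) holds by Lemma~\ref{cross}. If $G_0$ is sporadic, then the centralizers of the elements of prime order are listed in \cite[Tables 5.3a--5.3z]{GLS3}. For odd $p$, an extraspecial generalized Fitting subgroup of order at least $p^7$ occurs only as $3^{1+6}_+$ in $\M(22)$, as $3^{1+8}_+$ in $\M(23)$ and $\F_2$, as $3^{1+10}_+$ in $\M(24)'$, and as $3^{1+12}_+$ and $5^{1+6}_+$ in $\F_1$. So (iii) or (iv) holds.
\end{proof}

\end{document}
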